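\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumitem}
\setenumerate[0]{label=(\alph*)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\kc}{\mathcal{K}}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\xc}{\mathcal{X}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\WP}{{\scriptscriptstyle\mathrm{WP}}}
\newcommand{\Kul}{\mathrm{Kul}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{maintheo}{Theorem}
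\renewcommand{\themaintheo}{\Alph{maintheo}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}
\title{Degrees of Hodge bundles and singular fibers of Calabi--Yau families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove inequalities of Kodaira type for families of Calabi--Yau manifolds over a projective curve, with constants that depend neither on the polarization nor on the genus of the curve. The singular fibers may be semi-stable Kulikov fibers, or unobstructed varieties with canonical singularities. In any dimension, the degree of $f_\ast K_{X/S}$ bounds the number of Kulikov fibers and the degree of the next Hodge bundle, up to a dimensional constant. For threefolds we obtain an exact formula with nonnegative local terms, which also bounds the total Milnor number. Finally we show that, up to an explicit defect caused by obstructed degenerations, most of the volume of any moduli space of Calabi--Yau threefolds has its periods in a fixed compact set.
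\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The degree of the Hodge bundle of an elliptic surface is a count of its singular fibers. If $f\colon X\to S$ is a semi-stable, relatively minimal elliptic surface over a projective curve, Kodaira's formula \cite{Kod} reads
$$\sum_{s\in S}\chi(X_s)=12\deg f_\ast K_{X/S},$$
and each singular fiber contributes a positive integer to the left hand side. The constant $12$ is the same for all families, whatever the curve and whatever the polarization. This article is about the analogue of this fact for Calabi--Yau manifolds.

The local side of the question was settled by Eriksson, Freixas i Montplet and Mourougane \cite{EFM}. Starting from Kodaira's work, they expressed the singularities of the $L^2$, Quillen and BCOV metrics through topological invariants, with particularly simple answers for Kulikov families and for isolated singularities. Integrated over a curve, their formula for the BCOV metric relates the vanishing cycles to a combination of the degrees of \emph{all} the Hodge bundles. It does not compare these with the degree of $f_\ast K_{X/S}$ alone. Within one polarized deformation class, a comparison follows from the ampleness of the Hodge bundle on the moduli space \cite{Vie,BFMT}, with a constant depending on the class. Yau's conjecture on the finiteness of deformation types suggests that the constant can be chosen once and for all in each dimension. We prove such uniform comparisons directly.

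To fix the terminology, a \emph{Calabi--Yau manifold} is a connected complex projective manifold of dimension $n\geq3$, with trivial canonical bundle and $H^1(\oc)=H^2(\oc)=0$. Let $f\colon X\to S$ be a flat projective morphism to a smooth projective curve, whose general fiber is Calabi--Yau. We say that a singular fiber $X_s$ is
\begin{itemize}
\item of \emph{Kulikov type} if, near $X_s$, the variety $X$ is smooth with trivial canonical bundle and $X_s$ is a reduced simple normal crossings divisor;
\item of \emph{canonical type} if $X_s$ has canonical singularities, trivial canonical bundle and unobstructed deformations.
\end{itemize}
Unobstructedness is automatic when the canonical singularities are isolated complete intersections, for instance ordinary double points (\cite{Gro} for $n=3$, \cite{Fri} in general). We call $f$ \emph{admissible} if each singular fiber is of one of these two types. We write $\Sigma\subset S$ for the set of singular values, and $\Sigma_\Kul\subset\Sigma$ for those of Kulikov type. Finally, $F^{n-1}$ is the step of the Hodge filtration of $R^nf_\ast\C$ that follows $F^n=f_\ast K_{X/S}$. Its degree is the integral over $S\setminus\Sigma$ of the first Chern form of the Hodge metric, and is nonnegative.

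\begin{maintheo}\label{A}
There is a constant $C_n$, depending only on $n$, such that every admissible family of relative dimension $n$ satisfies
$$\#\Sigma_\Kul+\deg F^{n-1}\leq C_n\deg f_\ast K_{X/S}.$$
In particular, a semi-stable Kulikov family has at most $C_n\deg f_\ast K_{X/S}$ singular fibers.
\end{maintheo}

The proof occupies sections \ref{sec:moduli} and \ref{sec:fibers}. We consider the pull-back $\kc$ to $S$ of the canonical bundle of the moduli space, taken with logarithmic poles at the Kulikov fibers. Hodge theory bounds $\deg\kc$ from above. The minimal model program, run on the moduli space itself, bounds it from below. The resulting constant is an explicit function of the rank of the transcendental part of $H^n$, and hence is bounded in terms of $b_n$. That this rank is bounded in terms of $n$ is a recent theorem of Hu, Liu and Shen \cite{HLS}, which builds on work of OpenAI on the index conjecture. We use it for no other purpose.

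For threefolds the singular fibers of canonical type can be counted too, and there is an exact formula. If $X_s$ has isolated complete intersection singularities, let
$$e(X_s)=\sum_{x\in\operatorname{sing}(X_s)}\bigl(\mu(X_s,x)+\mu(X,x)\bigr),$$
where $\mu$ is the Milnor number. If $X_s=\bigcup V_i$ is of Kulikov type, let
$$e(X_s)=\frac12\sum_{i<j}\chi(V_{ij}^\circ),$$
where $V_{ij}^\circ$ is the set of points lying on $V_i$, on $V_j$ and on no other component.

\begin{maintheo}\label{B}
Let $f$ be an admissible family of threefolds, whose fibers of canonical type have isolated complete intersection singularities. Let $h^{1,1}$ and $h^{2,1}$ be the Hodge numbers of a smooth fiber.
\begin{enumerate}
\item The numbers $e(X_s)$ are nonnegative, and
$$\sum_{s\in\Sigma}e(X_s)=(5h^{2,1}+h^{1,1}+18)\deg f_\ast K_{X/S}-6\deg\kc .$$
\item There is an absolute constant $C$ such that
$$\#\Sigma\ \leq\ \sum_{s\in\Sigma}e(X_s)+6\,\#\Sigma_\Kul\ \leq\ (h^{1,1}+C)\deg f_\ast K_{X/S}.$$
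\end{enumerate}
\end{maintheo}

This is proved in section \ref{sec:threefolds}. The first item is an integrated form of the genus one anomaly equation of \cite{BCOV}. Its local terms are closely related to the exponents computed in \cite{FLY,EFM,EFM2}, and the new point is the second item. For pencils of hypersurfaces, the degrees of Hodge bundles were computed by Mordant \cite{Mor}. We are not aware of an earlier bound that is uniform in the deformation class and in the genus $g$ of $S$. The Arakelov inequality $\deg f_\ast K_{X/S}\leq\frac n2(2g-2+\#\Sigma)$ for non-isotrivial families \cite{VZ} goes in the opposite direction. Together with Theorem \ref{B}, it yields the inequality of Szpiro type
$$\sum_{s\in\Sigma}e(X_s)\leq\tfrac32\,(h^{1,1}+C)(2g-2+\#\Sigma).$$

In section \ref{sec:periods} we pass from curves to the whole moduli space $M$ of a polarized Calabi--Yau threefold, with its Weil--Petersson volume. For $Y\in M$, let $\sys(Y)$ be the least Hodge norm of a non-torsion class in $H^3(Y,\Z)$. By Mahler's criterion, a lower bound for $\sys$ confines the periods to a compact subset of the period domain modulo $\mathrm{Sp}(b_3,\Z)$. To $M$ we attach a rational number $\rho(M)\geq0$, its \emph{defect}. It measures the zeros of the Weil--Petersson volume form along the boundary (Definition \ref{def:defect}).

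\begin{maintheo}\label{C}
Let $M$ be a connected component, of positive dimension, of the moduli space of polarized Calabi--Yau threefolds.
\begin{enumerate}
\item There is an absolute constant $C$ such that, for all $t>0$,
$$\vol\{Y\in M\mid \sys(Y)<e^{-t}\}\leq\frac{C\,(1+\rho(M))}{t}\,\vol(M).$$
\item The defect vanishes if the limits with canonical singularities that occur in codimension one are unobstructed, for instance if their singularities are terminal.
\end{enumerate}
\end{maintheo}

Thus, for each of the finitely many values of $b_3$, one compact set of periods contains $99\%$ of the volume of every moduli space as in (b). This is again a prediction of Yau's conjecture. The proof adapts the recurrence argument of Eskin and Margulis \cite{EM}, with the Weil--Petersson Laplacian in place of a random walk.

Let us be clear about what is left open. We do not prove Yau's conjecture. We do not know whether Theorem \ref{A} holds for arbitrary singular fibers, nor whether $\rho(M)$ is bounded. In both cases the difficulty is the possible presence of obstructed degenerations.

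\section{Pluricanonical forms on the moduli space}\label{sec:moduli}

\subsection{Background on the moduli space and its Hodge bundle}\label{sec:background}
Let $\mc$ be a connected component of the moduli stack of polarized Calabi--Yau manifolds of dimension $n$. It is a separated Deligne--Mumford stack, smooth of dimension $h=h^{n-1,1}$ by the Bogomolov--Tian--Todorov theorem, and its coarse space $M$ is quasi-projective \cite{Vie}. We assume $h\geq1$; see Remark \ref{rem:rigid} for the rigid case. Let $\lambda=F^n$ be the Hodge bundle. The Higgs field $\theta$ identifies $T_\mc$ with $\lambda^{-1}\otimes(F^{n-1}/F^n)$, so that
\begin{equation}\label{eq:K}
K_\mc\simeq\lambda^{h+1}\otimes(\det F^{n-1})^{-1}.
\end{equation}
The Weil--Petersson metric is given by $|\xi|_\WP=\|\theta_\xi\eta\|/\|\eta\|$, for $\eta\in\lambda$ nonzero. With it and the Hodge metrics, \eqref{eq:K} is an isometry. We normalize its K\"ahler form as $\omega=c_1(\lambda,L^2)$.

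Let $\T$ be the smallest rational subvariation of the middle cohomology that contains $\lambda$, and let $r$ be its rank. Its very general fiber is the smallest rational Hodge substructure containing $H^{n,0}$. Being flat, $\T_\C$ contains $F^{n-1}\oplus\overline{F^{n-1}}$. Hence $2h+2\leq r$, and $\T$ is all of $H^3$ when $n=3$. We put
$$p=\operatorname{lcm}\{e\geq1\mid\varphi(e)\leq r\},\qquad m=2hp,$$
where $\varphi$ is Euler's function. By the following result, $h$, $p$ and $m$ are bounded in terms of $n$.

\begin{theo}[Hu--Liu--Shen {\cite[Thm.~1.1]{HLS}}]\label{thm:HLS}
For each $n$ there is an integer $B_n$ with the following property. If $Y$ is a complex projective variety of dimension $n$ with canonical singularities and $K_Y\sim0$, and $\widetilde Y$ is a resolution, then the smallest rational Hodge substructure of $H^n(\widetilde Y,\Q)$ containing $H^{n,0}$ has rank at most $B_n$.
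\end{theo}

Let $G$ be the monodromy group of $\T_\Z/3\T_\Z$, and let $M'$ be the coarse space of the corresponding $G$-cover of $\mc$. An automorphism of a polarized manifold that is trivial on $\T_\Z/3\T_\Z$ is trivial on $\T$, hence on the Kuranishi space. So $M'$ is smooth, the Kuranishi spaces are charts for it, and it carries $\T$ as a $G$-equivariant variation. We have $M=M'/G$.

By a \emph{good compactification} of $M$ we mean a quotient $\Mb=\Mb{}'/G$, where $\Mb{}'$ is a smooth projective equivariant compactification of $M'$ with simple normal crossings boundary. The local monodromies of $\T$ on $\Mb{}'$ are unipotent, and we extend $\lambda$ and $F^{n-1}$ by Deligne's construction. These extensions are compatible with pull-back. The line bundle $\lambda$ is nef, and the Chern forms of the Hodge metrics compute the intersection numbers \cite{CKS,Kol}.

Let $\Delta$ be the closure in $\Mb$ of the branch $\Q$-divisor of $M'\to M$, so that $K_M+\Delta$ pulls back to $K_{M'}$. \emph{No boundary divisor appears in $\Delta$.} The variety $\Mb$ is $\Q$-factorial. The pair $(\Mb,\Delta)$ is klt, because $\Delta$ is at most the branch divisor of $\Mb{}'\to\Mb$.

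\subsection{The denominator of the Hodge bundle}
The argument for the next lemma is the one used by Fujino and Mori \cite{FM} to bound the denominators in the canonical bundle formula.

\begin{lem}\label{lem:cartier}
On a good compactification, $\lambda^p$ descends to a nef and big line bundle. It has positive degree on every curve that meets $M$.
\end{lem}

\begin{proof}
Let $\gamma\in G$ have order $e$ and fix $x\in\Mb{}'$. Let $\gamma$ act on the unit disc by a primitive $e$-th root of unity. In coordinates at $x$ that diagonalize $\gamma$, a general monomial arc with suitable exponents gives an equivariant map from a small disc to $\Mb{}'$, sending $0$ to $x$ and the punctured disc into $M'$. The pull-back of $\T_\Z$ descends to the quotient of the punctured disc. The eigenvalues of $\gamma$ on the fiber of the Deligne extension at $x$ are, up to inversion, those of the monodromy of this local system. They are therefore roots of unity of degree at most $r$ over $\Q$, and $\gamma$ acts trivially on $\lambda_x^p$. This proves the descent. The positivity statements hold because $\omega$ is a K\"ahler form on $M'$.
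\end{proof}

\subsection{Construction of the forms}
We use additive notation for $\Q$-line bundles on $\Mb$. The following use of the length of extremal rays is a known device; see for instance \cite[Sec.~4]{BZ}.

\begin{prop}\label{prop:mmp}
For every good compactification, the stable base locus of $K_{\Mb}+\Delta+m\lambda$ is disjoint from $M$.
\end{prop}

\begin{proof}
Since $\lambda$ is nef and big, there is an effective $\Theta\sim_\Q m\lambda$ such that $(\Mb,\Delta+\Theta)$ is klt. As $\Theta$ is big, a minimal model program with scaling for this pair terminates \cite[Cor.~1.4.2]{BCHM}. We claim that each model $\Mb_i$ of the program has the following properties: it contains $M$ as an open subset, the pair $(\Mb_i,\Delta_i)$ is klt, and $p\lambda_i$ is a nef Cartier divisor with the same pull-back as $p\lambda$ to a common resolution.

Assume this for $\Mb_i$, and consider a $(K+\Delta_i+m\lambda_i)$-negative extremal ray. It is also $(K+\Delta_i)$-negative. By the cone theorem \cite[Thm.~3.7]{KM} it contains a curve $\ell$ with $-(K+\Delta_i)\cdot\ell\leq2h$. Then $2hp\,\lambda_i\cdot\ell<2h$. Since $p\lambda_i\cdot\ell$ is a nonnegative integer, it is zero. By Lemma \ref{lem:cartier}, no contracted curve meets $M$. Hence the contraction is birational, and is an isomorphism on $M$. By the cone theorem again, $p\lambda_i$ descends to a Cartier divisor on its target. The step is a step of the $(K+\Delta_i)$-program as well, so the klt property persists. This proves the claim.

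In particular the program ends with a model on which $K+\Delta_i+m\lambda_i$ is nef. This divisor is semiample by the base point free theorem, because $m\lambda_i$ is nef and big. The sections of its sufficiently divisible multiples are the same on all the models, and the proposition follows.
\end{proof}

The integer $m$ does not depend on the compactification. We use this freedom to remove the poles along the exceptional divisors over the boundary. Fix a good compactification $\Mb_0$, and a log resolution $\Mt\to\Mb_0$ of the union of $\Delta$ and the boundary. Let $E\subset\Mt$ be the resulting simple normal crossings divisor, including the exceptional locus. Let $D\subset E$ be the reduced preimage of $\Mb_0\setminus M$.

\begin{cor}\label{cor:forms}
For every point $x$ of $\mc$ there are $k\geq1$ and a section $\sigma$ of $(K_\mc\otimes\lambda^m)^k$ with $\sigma(x)\neq0$, which defines on $\Mt$ a section of $k(K_{\Mt}+E+m\lambda)$ vanishing to order at least $k$ along $D$.
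\end{cor}

\begin{proof}
The components of $D$ define finitely many divisorial valuations. Their extensions to $\C(M')$ are centered on the boundary. By equivariant blowups in the boundary, we find a good compactification $\Mb\to\Mb_0$ on which all the components of $D$ appear as divisors. Take a section $\sigma$ of $k(K_{\Mb}+\Delta+m\lambda)$ that does not vanish at $x$. It is also a section of $k(K_{\Mb_0}+\Delta+m\lambda)$. As $(\Mb_0,\Delta)$ is klt, $\sigma$ has at most logarithmic poles along $E$. It has no pole along the components of $D$, since these are divisors of $\Mb$ that do not appear in $\Delta$. As a logarithmic form, it therefore vanishes there to order at least $k$.
\end{proof}

\section{Degeneration of the Weil--Petersson metric}\label{sec:fibers}

\subsection{Background on admissible families}
Let $f\colon X\to S$ be an admissible family. We choose a relatively ample line bundle, and obtain a map $S\setminus\Sigma\to\mc$. We also write $\lambda$ for $f_\ast K_{X/S}$.

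The singular fibers are Du Bois, so they satisfy $H^1(\oc)=H^2(\oc)=0$ like the general fiber. Line bundles on them therefore lift uniquely to any deformation. In particular, their deformations are projective and have trivial relative canonical bundle, and $K_{X/S}=f^\ast\lambda$.

By \cite[Thm.~A]{EFM}, a local frame $\eta$ of $\lambda$ at a point of $\Sigma$, with local coordinate $t$, satisfies
$$-\log\|\eta\|^2=\alpha\log|t|^2-\beta\log\bigl|\log|t|^2\bigr|+O(1).$$
Here $1-\alpha$ is the log-canonical threshold of the fiber, and $n+\beta$ is the weight of $F^n$ in the limit mixed Hodge structure. For both types of fibers $\alpha=0$, so $\deg\lambda$ is the integral of $c_1(\lambda,L^2)$. Moreover $\beta=0$ for the canonical type, and $\beta\geq1$ for the Kulikov type.

\subsection{Fibers of canonical type}
Let $Y$ be a fiber of canonical type. Let $g\colon\xc\to U$ be its Kuranishi family, over a smooth germ $(U,0)$, and let $\eta$ be a frame of $K_{\xc/U}$. The general fiber of $g$ is smooth. The exact sequence
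$$0\to g^\ast\Omega_U\to\Omega_\xc\to\Omega_{\xc/U}\to0$$
induces a connecting map
$$\partial\colon R^{n-1}g_\ast(\Omega_{\xc/U}\otimes K_{\xc/U})\longrightarrow\Omega_U\otimes R^ng_\ast K_{\xc/U}=\Omega_U .$$
The second item below is a local Torelli theorem across the singular fiber.

\begin{prop}\label{prop:torelli}
\begin{enumerate}
\item The map $\partial$ is surjective, and $\dim U=h$.
\item Fix a smooth hermitian metric $|\cdot|$ on $U$. There is a constant $c$ such that, at the points near $0$ with smooth fiber,
$$|\xi|\leq c\,\|\eta\|\,|\xi|_\WP .$$
\end{enumerate}
\end{prop}

\begin{proof}
First, $H^0(Y,T_Y)=0$. Indeed, a vector field lifts to a functorial resolution $\widetilde Y$. Its contraction with $\eta$ is then a holomorphic $(n-1)$-form, whereas $h^{n-1,0}(\widetilde Y)=h^{n-1}(\oc_Y)=h^1(\oc_Y)=0$. By Serre duality, $H^n(Y,\Omega_Y\otimes K_Y)=0$.

Put $\mathcal F=\Omega_{\xc/U}\otimes K_{\xc/U}$. The higher Tor sheaves of $\mathcal F$ with the residue field $\C_0$ are supported on the singular locus of $Y$, of dimension at most $n-2$. Hence
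$$H^q(Rg_\ast\mathcal F\otimes^L\C_0)=H^q(Y,\Omega_Y\otimes K_Y)\qquad\text{for }q\geq n-1.$$
Taking $q=n$ shows that $R^ng_\ast\mathcal F=0$ near $0$. Taking $q=n-1$ then identifies the fiber of $R^{n-1}g_\ast\mathcal F$ at $0$ with the dual of $\Ext^1(\Omega_Y,\oc_Y)$. The fiber of $\partial$ is the transpose of the Kodaira--Spencer map, which is bijective. So $\partial$ is surjective near $0$, and the Kodaira--Spencer map is injective at the nearby smooth fibers. It is also surjective there, by openness of versality. This proves (a).

For (b), embed $\xc$ in $\mathbb P^N\times U$, with $U$ Stein, and let $x$ be a coordinate function on $U$. By (a), we have $dx=\partial(u\otimes\eta)$ for some $u\in H^{n-1}(\xc,\Omega_{\xc/U})$. Represent $u$ by a \v Cech cocycle for a finite Stein cover of the ambient space, and lift its components to holomorphic $1$-forms $u_{a_0\ldots a_{n-1}}$ there. With a partition of unity $(\phi_a)$, set
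$$\widetilde u=\sum\phi_{a_0}\,\overline\partial\phi_{a_1}\wedge\cdots\wedge\overline\partial\phi_{a_{n-1}}\wedge u_{a_0\ldots a_{n-1}}.$$
This is a smooth form on the ambient space. Its restriction to each smooth fiber is $\overline\partial$-closed, and represents $u$ up to sign. For the Fubini--Study metric, the restrictions are pointwise bounded and the fibers have constant volume. So their $L^2$ norms are bounded near $0$.

Up to a universal constant, $dx(\xi)$ is the integral of $\widetilde u\wedge\theta_\xi\eta$ over the fiber. The class $\theta_\xi\eta$ is primitive. Hence the $L^2$ norm of its Fubini--Study harmonic representative is its Hodge norm, which is $\|\eta\|\,|\xi|_\WP$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

We let $A=\C[[x_1,\ldots,x_h]]$ be the completed local ring of $U$, and again denote by $g\colon\xc\to\Spec A$ the induced projective family. We write $\Omega_A$ for the module of continuous differentials, and put $\kc_A=\Lambda^h\Omega_A$.

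\subsection{Fibers of Kulikov type}
Let now $Y$ be a fiber of Kulikov type, with its logarithmic structure over the standard log point. Its log smooth deformations over $\C[[t]]$ have a hull $A$, with tangent space $H^1(Y,T_Y(\log))$ \cite{Kat}. Since the logarithmic canonical bundle is trivial, this space is isomorphic to $H^1(Y,\Omega^{n-1}_Y(\log))$, which has dimension $h$ \cite{Ste}.

The logarithmic Bogomolov--Tian--Todorov theorem states that a proper, log smooth and saturated space with trivial logarithmic canonical bundle has unobstructed log smooth deformations (\cite{FP}, extending \cite{KN}). Therefore $A=\C[[t,x_1,\ldots,x_h]]$. The polarization lifts, so the formal family comes from a projective family $g\colon\xc\to\Spec A$. Formally locally it is given by $z_1\cdots z_j=t$, and it is smooth where $t\neq0$.

The dimension of $H^1(T(\log))$ is $h$ at the closed point and at the generic point. Hence $R^1g_\ast T_{\xc/A}(\log)$ is free of rank $h$ and commutes with base change. Let $\kc_A$ be the dual of its determinant. The logarithmic Kodaira--Spencer map sends the $\partial/\partial x_i$ to a basis. By transposition, we obtain an inclusion
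\begin{equation}\label{eq:summand}
\kc_A\subset\Lambda^h\bigl(\Omega_A(\log t)\bigr)\quad\text{as a direct summand.}
\end{equation}

\subsection{The canonical bundle of the moduli space along a family}
For both types, the completion of $f$ at the singular fiber is the pull-back of $g$ by an arc in $\Spec A$. The locus over which $g$ is smooth maps to $\mc$, and $\kc_A$ restricts there to the pull-back of $K_\mc$. This map is dominant, because its differential is surjective.

\begin{definition}\label{def:K}
The line bundle $\kc$ on $S$ is the pull-back of $K_\mc$ over $S\setminus\Sigma$, extended at each point of $\Sigma$ by the pull-back of $\kc_A$.
\end{definition}

\begin{prop}\label{prop:upper}
We have $\deg\kc\leq(h+1)\deg\lambda-\deg F^{n-1}$.
\end{prop}

\begin{proof}
Give $\kc$ the Weil--Petersson metric over $S\setminus\Sigma$. By \eqref{eq:K}, the right hand side is the integral of its first Chern form. By Schmid's estimates \cite{Sch}, a local frame of $\kc$ at $s\in\Sigma$ has norm $|t|^{a_s}$ for some $a_s\in\Q$, up to powers of $\bigl|\log|t|\bigr|$. By the Poincar\'e--Lelong formula, the integral equals $\deg\kc+\sum a_s$. So it suffices to see that $a_s\geq0$.

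At a fiber of canonical type, the frame $dx_1\wedge\cdots\wedge dx_h$ has norm $O(\|\eta\|^h)$ by Proposition \ref{prop:torelli}. Hence $a_s\geq0$. At a fiber of Kulikov type, we have $\kc=\lambda^h\otimes(\det R^1f_\ast\Omega^{n-1}_{X/S}(\log))^{-1}$. Both factors come from the Deligne extension of a unipotent variation \cite{Ste}, so $a_s=0$.
\end{proof}

For the lower bound, we study the forms of Corollary \ref{cor:forms} along the discriminant of $g$. Let $R$ be the localization of $A$ at a prime of height one over which $g$ is not smooth. By properness, the classifying map extends to a morphism $\Spec R\to\Mt$.

\begin{lem}\label{lem:valuative}
\begin{enumerate}
\item The pull-back of $\lambda^p$ to $\Spec R$ is $(g_\ast K_{\xc/A})^p\otimes_AR$.
\item The closed point of $\Spec R$ is sent into $D$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim can be checked after a finite extension $R'$ of $R$. By \cite{AK}, some alteration of $\Mt$ carries a weakly semi-stable model of the universal family. There, $\lambda$ is the direct image of the relative dualizing sheaf, compatibly with base change. Since $\Spec R\to\Mt$ is dominant, it lifts to this alteration for a suitable $R'$. We obtain a second model of the generic fiber over $R'$, besides $\xc_{R'}$. Each of the two is toroidal or has a canonical special fiber. So both have rational Gorenstein singularities, and they have the same relative top forms.

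For the second claim, suppose that the closed point is sent into the preimage of $M$. After enlarging $R'$, the polarized generic fiber has a smooth polarized model $\xc'$. By (a), one form $\eta$ generates the relative canonical bundles of both $\xc'$ and $\xc_{R'}$. Let $z$ be a uniformizer of $R'$. The form $\eta\wedge dz/z$ has a simple pole along every component of the special fiber of $\xc_{R'}$, because this fiber is reduced. On the other hand, since $\xc'$ is smooth over $R'$, the only divisor over $\xc'$ along which this form has a pole is its special fiber. So the two models are isomorphic in codimension one. They carry ample line bundles that agree on the generic fiber, and are therefore isomorphic. This contradicts the choice of $R$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\deg\kc+m\deg\lambda\geq\#\Sigma_\Kul$.
\end{prop}

\begin{proof}
Apply Corollary \ref{cor:forms} to the moduli point of a smooth fiber of $f$. The form $\sigma$ pulls back to a nonzero section of $(\kc\otimes\lambda^m)^k$ over $S\setminus\Sigma$. We show that this section is regular on $S$, and vanishes to order at least $k$ on $\Sigma_\Kul$.

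Fix a singular fiber. The form $\sigma$ defines a rational section $\sigma_A$ of $(\kc_A\otimes(g_\ast K_{\xc/A})^m)^k$, which is regular where $g$ is smooth. Since $A$ is regular, it is enough to examine $\sigma_A$ over the rings $R$ of Lemma \ref{lem:valuative}. Let $z$ be a uniformizer of $R$. Forms on $\Mt$ with logarithmic poles along $E$ pull back to forms with logarithmic poles along $z=0$. By Lemma \ref{lem:valuative} (b), a local equation of $D$ pulls back to a multiple of $z$. Using (a) to trivialize the powers of $\lambda$, we find
$$\sigma_A\in z^k\bigl(\Lambda^h(\Omega_A(\log z)\otimes_AR)\bigr)^{\otimes k}.$$
For a fiber of canonical type, $A$ has dimension $h$, and the right hand side is $\kc_A^k\otimes_AR$. So $\sigma_A$ is regular. For a fiber of Kulikov type we can take $z=t$, and \eqref{eq:summand} shows that $\sigma_A\in t^k\kc_A^k$. It remains to restrict to the arc that induces $f$.
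\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Propositions \ref{prop:upper} and \ref{prop:lower} give
$$\#\Sigma_\Kul+\deg F^{n-1}\leq(h+1+2hp)\deg\lambda .$$
The constant is bounded in terms of $r$, hence in terms of $n$ by Theorem \ref{thm:HLS}.
\end{proof}

\begin{remark}\label{rem:rigid}
If $h=0$, there is no fiber of canonical type, by Proposition \ref{prop:torelli} (a). There is no fiber of Kulikov type either: $\beta\geq1$ implies that the logarithm of the monodromy maps $F^n$ nontrivially to $F^{n-1}/F^n$. The family is then smooth and isotrivial, and all the terms in Theorems \ref{A} and \ref{B} vanish.
\end{remark}

\section{A formula of Kodaira type for threefolds}\label{sec:threefolds}

In this section $f$ satisfies the assumptions of Theorem \ref{B}, and $h=h^{2,1}$. Let $\chi=2(h^{1,1}-h)$ be the Euler characteristic of a smooth fiber. Let $\mathcal E$ be the sheaf equal to $\Omega_{X/S}(\log)$ near the fibers of Kulikov type, and to $\Omega_{X/S}$ elsewhere. It is flat over $S$ and has a two-term locally free resolution. It is locally free of rank $3$ outside the finitely many singular points of the fibers of canonical type. We compute the degree of $\det Rf_\ast\mathcal E$ in two ways.

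\subsection{The direct images}

\begin{lem}\label{lem:images}
We have $\deg\det Rf_\ast\mathcal E=\deg\kc-h\deg\lambda$.
\end{lem}

\begin{proof}
Let $Y$ be a fiber of canonical type, and $\widetilde Y$ a resolution. Since $Y$ is a normal local complete intersection, $\Omega_Y$ is torsion-free. So $H^0(Y,\Omega_Y)\subset H^0(\widetilde Y,\Omega_{\widetilde Y})=0$. By Serre duality and the proof of Proposition \ref{prop:torelli}, we have $h^3(\Omega_Y)=0$ and $h^2(\Omega_Y)=h$. The Euler characteristic is constant, so $h^1(\Omega_Y)=h^{1,1}$. At the fibers of Kulikov type the dimensions are the same, by \cite{Ste}. Thus the sheaves $R^qf_\ast\mathcal E$ are locally free, commute with base change, and vanish for $q\neq1,2$.

Next, $\det(R^2f_\ast\mathcal E\otimes\lambda)=\kc$. At smooth fibers and fibers of Kulikov type, this is Serre duality. At the other ones, $\partial$ is a surjection between vector bundles of rank $h$, hence an isomorphism.

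It remains to show that $R^1f_\ast\mathcal E$ has degree zero. The Milnor fibers of isolated complete intersection threefold singularities are bouquets of $3$-spheres \cite{Loo}. Hence $R^2f_\ast\Z=R^1f_\ast\oc_X^\times$ is a local system on $S\setminus\Sigma_\Kul$. The map
$$d\log\colon R^2f_\ast\Z\otimes\oc_S\to R^1f_\ast\mathcal E$$
is injective on each fiber there. Indeed, $\Pic(Y)$ injects into $\Pic(\widetilde Y)$, and $\Pic(\widetilde Y)\otimes\C$ injects into $H^1(\widetilde Y,\Omega_{\widetilde Y})$. The ranks agree, so the map is an isomorphism. At the points of $\Sigma_\Kul$, the bundle $R^1f_\ast\mathcal E$ is the Deligne extension of this local system, with nilpotent residue \cite{Ste}. Its degree is therefore zero.
\end{proof}

\subsection{The Riemann--Roch computation}

\begin{lem}\label{lem:grr}
We have
$$\deg\det Rf_\ast\mathcal E=\Bigl(3+\frac{\chi}{12}\Bigr)\deg\lambda-\frac16\sum_{s\in\Sigma}e(X_s).$$
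\end{lem}

\begin{proof}
The morphism $f$ is projective and a local complete intersection, so the Grothendieck--Riemann--Roch theorem applies \cite[Sec.~18.3]{Ful}. Let $V_i$ run over the components of the fibers of Kulikov type. The residue sequences give $\Td(\Omega_{X/S}^\vee)=\Td(\mathcal E^\vee)\,\Psi$, with duals taken in $K$-theory, and
$$\Psi=\prod_i\Td(\oc(V_i))\prod_{s\in\Sigma_\Kul}\Td(\oc(X_s))^{-1}.$$
We have $\log\Td(x)=x/2-x^2/24+O(x^4)$. The fibers are reduced and have square zero, so
$$\Psi=1+\frac1{12}\sum_{i<j}V_i\cdot V_j+(\text{terms of codimension }4).$$

Write $c_i=c_i(\mathcal E)$. Since $c_1=f^\ast\lambda$, we have $c_1^2=0$, and
\begin{align*}
\ch(\mathcal E)-3&=c_1-c_2+\frac{c_3-c_1c_2}{2}+\frac{c_2^2+2c_1c_3-2c_4}{12},\\
\Td(\mathcal E^\vee)&=1-\frac{c_1}2+\frac{c_2}{12}-\frac{c_1c_2}{24}+\cdots .
\end{align*}
The product of these classes has no constant term. Its part of codimension $2$ is $-c_2$, and its part of codimension $4$ is $-c_1c_3/12-c_4/6$. As $\det Rf_\ast\oc_X=\lambda$, we obtain
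$$\deg\det Rf_\ast\mathcal E-3\deg\lambda=-\frac1{12}\int_Xc_1c_3-\frac16\int_Xc_4-\frac1{12}\sum_{i<j}\int_{V_i\cap V_j}c_2 .$$

We evaluate the three terms. By the projection formula, $\int_Xc_1c_3=-\chi\deg\lambda$. By the Porteous formula \cite[Thm.~14.4]{Ful}, and since $X$ is Cohen--Macaulay, $\int_Xc_4$ is the sum of the colengths of the Jacobian ideal of $f$ at the points where $\mathcal E$ is not locally free. At such a point $x\in X_s$, the colength is $\mu(X_s,x)+\mu(X,x)$ by the L\^e--Greuel formula \cite{Loo}. Finally, the restriction of $\mathcal E$ to $V_i\cap V_j$ agrees in $K$-theory, up to a trivial bundle, with the cotangent bundle of this surface with logarithmic poles along the triple curves. Its second Chern number is $\chi(V_{ij}^\circ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The two lemmas give
$$\sum_{s\in\Sigma}e(X_s)=\Bigl(6h+18+\frac\chi2\Bigr)\deg\lambda-6\deg\kc,$$
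which is the formula in (a). For a singular fiber of canonical type, $e(X_s)\geq1$. For a fiber of Kulikov type, the triple curves form an anticanonical divisor on $V_i\cap V_j$, by adjunction. The logarithmic Miyaoka inequality \cite{Miy} then gives $\chi(V_{ij}^\circ)\geq0$. This proves (a) and the first inequality in (b).

By Proposition \ref{prop:lower}, $-6\deg\kc\leq6m\deg\lambda-6\,\#\Sigma_\Kul$. The second inequality in (b) follows, with $5h+18+6m$ in place of $C$. This number is bounded by Theorem \ref{thm:HLS}.
\end{proof}

\begin{remark}
For a Lefschetz pencil of quintic threefolds, we have $h^{2,1}=101$, $h^{1,1}=1$ and $\deg\lambda=1$. Moreover $\kc$ is the restriction of $K_{\mathbb P^{125}}$, of degree $-126$. The formula gives $524+756=1280$ nodes. This is indeed the degree $5\cdot4^4$ of the discriminant.
\end{remark}

\section{Degeneration of the period lattice}\label{sec:periods}

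\subsection{The defect and the average curvature}
We return to the setting of section \ref{sec:moduli}, with $n$ arbitrary for the moment, and fix a good compactification $\Mb$. The isomorphism \eqref{eq:K} defines a $\Q$-divisor $\sum b_PP$, supported on the boundary, such that
\begin{equation}\label{eq:boundary}
K_{\Mb}+\Delta+\sum b_PP=(h+1)\lambda-\det F^{n-1}.
\end{equation}
In metric terms, if $t$ is a local equation of $P$ at a general point, then the density of $\omega^h$ is $|t|^{-2b_P}$, up to powers of $\bigl|\log|t|\bigr|$.

\begin{definition}\label{def:defect}
The \emph{defect} of $M$ is
$$\rho(M)=\frac1{\lambda^h}\sum_P\max(-b_P,0)\;P\cdot\lambda^{h-1}.$$
\end{definition}

By the projection formula, $\rho(M)$ does not depend on the good compactification.

\begin{prop}\label{prop:average}
We have
$$\int_{M'}c_1(F^{n-1})\wedge\omega^{h-1}\leq\bigl(h+1+m+\rho(M)\bigr)\int_{M'}\omega^h .$$
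\end{prop}

\begin{proof}
Intersect \eqref{eq:boundary} with $\lambda^{h-1}$. By Proposition \ref{prop:mmp}, a multiple of $K_{\Mb}+\Delta+m\lambda$ is effective. Since $\lambda$ is nef, it follows that $(K_{\Mb}+\Delta)\cdot\lambda^{h-1}\geq-m\lambda^h$.
\end{proof}

Let $P$ be a boundary divisor with $P\cdot\lambda^{h-1}>0$, and let $n+\beta$ be the weight of $F^n$ in the limit mixed Hodge structure along $P$. If $\beta=0$, then after a finite base change the polarized family extends over the generic point of $P$, with a fiber that has canonical singularities and trivial canonical bundle \cite{Tos}. We call the general such fiber the \emph{limit along $P$}. These are the limits that occur in codimension one in the statement of Theorem \ref{C}.

\begin{prop}\label{prop:defect}
Let $P$ be as above. If $\beta>0$, then $b_P=1$. If $\beta=0$ and the limit along $P$ is unobstructed, then $b_P\geq0$.
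\end{prop}

\begin{proof}
Let $P'\subset\Mb{}'$ be a divisor over $P$, with local equation $t$. The restriction of $\lambda$ to $P'$ is the top Hodge bundle of the variation $\Gr^W_{n+\beta}$, whose curvature computes $P'\cdot\lambda^{h-1}$ \cite{CKS,Kol}. So, at a general point of $P'$, the Higgs field of this variation applied to a frame $\eta$ of $\lambda$ is injective on $T_{P'}$.

Suppose $\beta>0$. The logarithmic Higgs field sends $t\partial_t$ to a nonzero multiple of $N\eta$, where $N$ is the logarithm of the monodromy. This vector is nonzero in $F^{n-1}/F^n$, and has weight $n+\beta-2$. Hence the map $T_{\Mb{}'}(-\log P')\to\lambda^{-1}\otimes(F^{n-1}/F^n)$ is an isomorphism at a general point of $P'$. This means that $b_P=1$.

Suppose $\beta=0$, and let $U$ be the Kuranishi space of the limit, which is smooth. By the first paragraph, the nearby limits vary with $h-1$ moduli. They therefore fill a divisor $Z\subset U$, which the meromorphic classifying map $U\dashrightarrow\Mb$ sends to $P$ with generic rank $h-1$. Let $e$ be the ramification index along $Z$, and let $b_Z$ be the exponent of $\omega^h$ along $Z$. A change of variables gives $e(1-b_P)=1-b_Z$. We have $b_Z\geq0$ by Proposition \ref{prop:torelli} (b), and so $b_P\geq0$.
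\end{proof}

This proves Theorem \ref{C} (b). Note that Gorenstein terminal threefold singularities are isolated hypersurface singularities, so that terminal limits are unobstructed.

\subsection{Covolumes of isotropic sublattices}
From now on $n=3$, and we put $d=h+1$. On $M'$ we have the local system $V=H^3(Y,\Z)/\text{torsion}$, of rank $2d$, with its unimodular symplectic form and its Hodge metric. At a point of $M'$, let $\xi_1,\ldots,\xi_h$ be a Weil--Petersson orthonormal basis, and write
$$\theta_i=\theta_{\xi_i},\qquad|\theta|^2=\sum_i|\theta_i|^2,\qquad\square u=\sum_i\partial\overline\partial u(\xi_i,\overline\xi_i).$$
Endomorphisms are given the Hilbert--Schmidt norm. The curvature of $\det F^2$ in the direction $\xi_i$ is the squared norm of $\theta_i\colon H^{2,1}\to H^{1,2}$, and the two other components of $\theta_i$ have norm one. Therefore
$$|\theta|^2\omega^h=h\bigl(2\omega+c_1(F^2)\bigr)\wedge\omega^{h-1},$$
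and Proposition \ref{prop:average} gives
\begin{equation}\label{eq:theta}
\int_{M'}|\theta|^2\omega^h\leq h\bigl(h+3+m+\rho(M)\bigr)\int_{M'}\omega^h .
\end{equation}

For a locally constant sublattice $W\subset V$, let $\|W\|$ be its covolume for the Hodge metric, and put $b_W=\log\|W\|^2$. The point of the next lemma is that its second estimate does not involve the Yukawa coupling.

\begin{lem}\label{lem:drift}
We have $\sum_i|\partial_{\xi_i}b_W|^2\leq8d\,|\theta|^2$. If $W$ is nonzero and isotropic, then $\square b_W\geq1/(8d^2)$.
\end{lem}

\begin{proof}
Write the flat connection as $\nabla^0+\theta+\theta^\ast$, where $\nabla^0$ is the metric connection, for which $\theta$ is holomorphic. For a flat section $w$ of an exterior power of $V$ and a coordinate vector field $\xi$, we get
$$\partial_\xi\|w\|^2=-2\langle\theta_\xi w,w\rangle,\qquad
\partial_\xi\overline\partial_\xi\|w\|^2=2\|\theta_\xi w\|^2+2\|\theta_\xi^\ast w\|^2 .$$
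Take for $w$ a generator of $\det W$, and let $\pi$ be the orthogonal projection onto $W_\C$. Then
$$\partial_\xi b_W=-2\tr(\pi\theta_\xi),\qquad\partial_\xi\overline\partial_\xi b_W=2\bigl|[\theta_\xi,\pi]\bigr|^2 .$$
The first formula gives the first claim. By the second, $\square b_W=2\varepsilon^2$, where
$$\varepsilon^2=\sum_i\bigl|[\theta_i,\pi]\bigr|^2=\sum_i\bigl|[\theta_i^\ast,\pi]\bigr|^2 .$$

Let $\eta$ be a unit vector of $H^{3,0}$. The vectors $e_i=\theta_i\eta$ form an orthonormal basis of $H^{2,1}$. Put $v=\pi\eta$ and $a=\langle v,\eta\rangle\geq0$. We have $[\theta_i^\ast,\pi]\eta=\theta_i^\ast v$. Moreover $\theta_i^\ast e_j=\delta_{ij}\eta$ and $\|\theta_i^\ast\overline\eta\|=1$. Hence
$$\|v^{2,1}\|^2+\|v^{0,3}\|^2\leq\varepsilon^2 .$$
Since $W$ is isotropic, the intersection number of $v$ and $\overline v$ vanishes. This reads
$$a^2+\|v^{1,2}\|^2=\|v^{2,1}\|^2+\|v^{0,3}\|^2,$$
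so that $a\leq\varepsilon$. Next, $\langle[\theta_i,\pi]\eta,e_i\rangle=a-\langle\pi e_i,e_i\rangle$, so that $\langle\pi e_i,e_i\rangle\leq2\varepsilon$. As $\pi$ is real,
$$1\leq\tr\pi=2\Bigl(a+\sum_i\langle\pi e_i,e_i\rangle\Bigr)\leq4d\,\varepsilon .$$
The second claim follows.
\end{proof}

\subsection{The volume of the thin part}
We now prove Theorem \ref{C} (a). The function constructed below is a logarithmic variant of those of \cite{EM}. Fix $t>0$ and put $\tau=t/d$. For a primitive sublattice $W\subset V$ of rank $j$, set
$$u_W=-b_W-\tau j(2d-j).$$
Since the symplectic form is unimodular and compatible with the metric, $\|V\|=1$ and $\|W^\perp\|=\|W\|$. So $u_{W^\perp}=u_W$. For $0\leq j\leq d$, let $u_j$ be the maximum of the $u_W$ with $\rk W=j$. These are continuous functions on $M'$, with $u_0=0$. Their maximum $u_{\max}$ is the maximum of all the $u_W$.

\begin{lem}\label{lem:flag}
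At a point where $u_j>u_{\max}-\tau$, the maximum defining $u_j$ is attained by a unique sublattice $W$. This sublattice is isotropic, and $u_j=u_W$ near the point.
\end{lem}

\begin{proof}
Recall the inequality $\|W\cap W'\|\,\|W+W'\|\leq\|W\|\,\|W'\|$, where the sum is saturated \cite{Gra}. If neither of $W$ and $W'$ contains the other, it gives
$$u_W+u_{W'}\leq u_{W\cap W'}+u_{W+W'}-2\tau\leq2(u_{\max}-\tau).$$
So the sublattices with $u_W>u_{\max}-\tau$ form a chain. This gives the uniqueness. Applied to $W$ and $W^\perp$, it gives $W\subset W^\perp$. The last claim follows, because the inequality $u_W>u_{\max}-\tau$ is an open condition.
\end{proof}

We smooth the maximum as in \cite[Ch.~I, 5.18]{Dem}. Fix a smooth probability density $\vartheta$ supported in $[-1,1]$, and set
$$\Phi(y_0,\ldots,y_d)=\int\max_j\Bigl(y_j+\frac\tau4z_j\Bigr)\prod_j\vartheta(z_j)\,dz_j .$$
The function $\Phi$ is smooth. Its first derivatives are nonnegative with sum $1$, and its second derivatives are $O(1/\tau)$. It does not depend on $y_j$ where $y_j<\max_iy_i-\tau/2$. By Lemma \ref{lem:flag}, the function $u=\Phi(u_0,\ldots,u_d)$ is therefore smooth on $M'$. It is bounded below. By the chain rule and Lemma \ref{lem:drift},
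$$\square u\leq-\frac{1-\partial_0\Phi}{8d^2}+\frac{c}{\tau}|\theta|^2,$$
where $c$ depends only on $d$. Let $\Omega_t\subset M'$ be the set where $\sys<e^{-t}$. On $\Omega_t$ we have $u_1>2t-\tau(2d-1)=\tau$, and so $\partial_0\Phi=0$. Thus, everywhere on $M'$,
\begin{equation}\label{eq:super}
\square u\leq q,\qquad\text{where}\quad q=-\frac1{8d^2}\mathbf 1_{\Omega_t}+\frac{cd}{t}|\theta|^2 .
\end{equation}
The function $q$ is integrable, by \eqref{eq:theta}.

\begin{lem}\label{lem:stokes}
We have $\int_{M'}q\,\omega^h\geq0$.
\end{lem}

\begin{proof}
Let $\omega_P$ be a K\"ahler form of Poincar\'e type on $M'$. It has finite volume, and $\omega=O(\omega_P)$ by the Schwarz lemma for period maps \cite{Sch}. Composing cut-off functions with the sum of the iterated logarithms of the boundary equations, we find compactly supported functions $0\leq\phi_\nu\leq1$ with the following properties. They are eventually equal to $1$ on each compact set, and $dd^c\phi_\nu=O(\omega_P)$ uniformly in $\nu$.

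Let $\psi$ be a smooth, concave and nondecreasing function, constant near $+\infty$, with $\psi'\leq1$. Then $\psi(u)$ is bounded, and $\square\psi(u)\leq\psi'(u)q$ by \eqref{eq:super}. Since $\omega$ is closed, Stokes' theorem gives
$$\int\phi_\nu\,\psi'(u)\,q\,\omega^h\geq\int\psi(u)\,\square\phi_\nu\,\omega^h .$$
The right hand side is bounded in absolute value by a constant times the Poincar\'e volume of the support of $d\phi_\nu$, which tends to $0$. Hence $\int\psi'(u)\,q\,\omega^h\geq0$. We let $\psi'$ tend to $1$, and conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} (a)]
By Lemma \ref{lem:stokes} and \eqref{eq:theta},
$$\int_{\Omega_t}\omega^h\leq\frac{8cd^3}{t}\int_{M'}|\theta|^2\omega^h\leq\frac{8cd^3h\bigl(h+3+m+\rho(M)\bigr)}{t}\int_{M'}\omega^h .$$
Ratios of volumes are the same on $M$ and on $M'$. The integers $d$, $h$ and $m$ are bounded by Theorem \ref{thm:HLS}, and the result follows.
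\end{proof}

\end{document}
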